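\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\AdS}{\widehat{AdS}_{d+1}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\cal T}}
\newcommand{\cO}{{\cal O}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{\bf Existence of the AdS/CFT limit for $n$-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the behaviour at infinity of a general scalar Wightman field on the covering of $(d+1)$-dimensional AdS spacetime, $d\ge1$. The known construction of a boundary CFT from such a field postulates that all its scaled $n$-point functions have limits. We derive the limits from a condition on the two-point function alone. If its energy spectrum is discrete, every $n$-point function has a complete asymptotic expansion, jointly in all its points, throughout the tube of complex times. If moreover the number of levels below $E$ is at most $\exp(CE^\alpha)$ with $\alpha<1$, the expansion holds at real times, in the sense of ultradistributions. Its coefficients are built from mutually local primary fields acting in the Hilbert space of the AdS theory, and their correlation functions determine the AdS field.

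We also show that discreteness cannot in general be replaced by a gap. There is a Wightman field on $AdS_2$ whose two-point function has an isolated lowest level and a nonzero boundary limit, while one of its scaled higher functions diverges.
\end{abstract}

\section{Introduction}

Soon after Maldacena's conjecture \cite{Mal}, Bertola, Bros, Moschella and Schaeffer \cite{BBMS} found a way of passing from an AdS field to a conformal field which needs no field equation. They multiplied the $n$-point functions of a Wightman field $\Phi$ by $(r_1\cdots r_n)^\Delta$, sent the radial coordinates to infinity, and proved that the limits define a CFT in the sense of L\"uscher and Mack \cite{LM}. The existence of the limits was a postulate, one for each $n$, and so was their extension to complex times. They verified it for Klein--Gordon fields. They also noted that the correspondence might be many-to-one.

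The bulk side of this framework was developed by Bros, Epstein and Moschella \cite{BEM}, who treated the analyticity domains, the restriction to branes and the Euclidean formulation. The boundary limit has been studied in perturbation theory \cite{DR}, and the recovery of the bulk from the boundary has been proved for linear fields \cite{DW}. For nets of algebras there is Rehren's bijection \cite{Rehren}, and there are constructions of pointlike fields by scaling limits \cite{FJ,Bos}. These start from other data and do not concern the limits postulated in \cite{BBMS}.

The bootstrap approach to QFT in AdS \cite{Paulos,LP,Loparco,DCL} uses a stronger statement, the \emph{boundary operator expansion} of a bulk field in boundary primaries. It is either assumed, together with a discrete spectrum, or justified by radial quantization as for the operator product expansion \cite{PRER}. That argument expands \emph{one} Euclidean point while the others stay fixed. Its error contains the norm of the state created by the other points, which is not controlled when they too go to infinity. It also gives no estimate at general real times. To our knowledge, the existence of the joint limit has not been derived for a general interacting field. This is the purpose of the present work.

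In Section 2 we recall the framework and state our spectral hypothesis, which involves only the two-point function. In Section 3 we put the one-point argument in a quantitative form. In Section 4 we combine it with finite differences in the radial variables and with the two-constants theorem. This gives the joint expansion of all $n$-point functions in their tubes (Theorem 1). In Section 5 we show that, for a density of levels below $\exp(CE^\alpha)$, $\alpha<1$, the coefficients have boundary values at real times. They define local conformal fields, of which the field of \cite{BBMS} is the first (Theorem 2). In Section 6 we prove that the correspondence with the whole family of boundary fields is one-to-one (Theorem 3). In Section 7 we give the counterexample on $AdS_2$ (Theorem 4).

One qualification should be made at once. At real times we obtain strictly localizable fields in the sense of Jaffe \cite{Jaffe}. Their test functions have compact support and include partitions of unity, but they form a proper subspace of $C_0^\infty$. We do not prove that the limits are Schwartz distributions.

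\section{Wightman fields on AdS spacetime}

\subsection{Notations and geometry}

We use the covering parametrization of \cite{BBMS}, with unit radius:
\[
X=(a\sin\tau,\ x,\ a\cos\tau),\qquad x=r\e\in\R^d,\quad \e\in{\mathbb S}_{d-1},\quad a=\sqrt{1+r^2}.
\]
On the covering $\AdS$ the time $\tau$ runs over $\R$, and the covering $\hat G$ of $SO_0(2,d)$ acts. We put $u=1/r$ and $\hat x=x/a$. Then
\[
\zeta=X\cdot X'=aa'\,[\cos(\tau-\tau')-\hat x\cdot\hat x'].
\]
Two points are spacelike separated if $|\tau-\tau'|<\pi$ and $\zeta>1$. The boundary $|\hat x|=1$ is the cylinder ${\cal C}=\R\times{\mathbb S}_{d-1}$ of rays of the covering of the asymptotic cone. When one of the two points is on ${\cal C}$, the condition $\zeta>1$ becomes $\cos(\tau-\tau')>\hat x\cdot\hat x'$.

The Euclidean points $P=(\sigma,x)$, with $\tau=i\sigma$, form a hyperbolic space with isometry group $SO_0(1,d+1)$. Its sphere at infinity consists of the points $(\sigma,\e)$ and two poles $\sigma=\pm\infty$. We write $\theta$ for the reflection $\sigma\to-\sigma$.

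\subsection{Postulates}

Let $\Phi\neq0$ be a hermitian scalar field, tempered in $(\tau,x)$. It acts in a Hilbert space ${\cal H}$, is covariant under a unitary representation $U$ of $\hat G$, and has an invariant cyclic vector $\Omega$. Let $H$ generate the translations of $\tau$. We keep the first two postulates of \cite{BBMS}.

\medskip\noindent
a) \emph{Local commutativity.} The fields commute at spacelike separation.

\medskip\noindent
b) \emph{Energy spectrum condition.} $H\ge0$. The Wightman distributions ${\cal W}_n$ are therefore boundary values of functions $W_n$ holomorphic in the tubes $T_n=\{\Im\tau_1<\dots<\Im\tau_n\}$.

\medskip\noindent
We do \emph{not} assume the third one, which reads as follows.

\medskip\noindent
c) \emph{Dimensional boundary condition.} For some $\Delta$ and all $n$, the products $(r_1\cdots r_n)^\Delta{\cal W}_n$ converge as distributions when $\min r_j\to\infty$, and so do the holomorphic functions in $T_n$.

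\medskip\noindent
Let $\Sigma$ be the spectrum of $H$ in the closed span of the vectors $\Phi(F)\Omega$. It depends only on ${\cal W}_2$. In place of c) we use one of the following conditions.

\medskip\noindent
d) \emph{Discrete spectrum.} $0\notin\Sigma$, and the number ${\cal N}(E)$ of points of $\Sigma$ below $E$ is finite for every $E$.

\medskip\noindent
d$'$) \emph{Subexponential density.} In addition, ${\cal N}(E)\le\exp(CE^\alpha)$ for some $\alpha\in(0,1)$.

\medskip
If $\Omega$ is the only state of zero energy, $0\notin\Sigma$ just says that the vacuum expectation value of $\Phi$ has been subtracted. Multiplicities are not counted, and no separation between the levels is required. Condition d$'$) then holds whenever ${\rm Tr}\,e^{-sH}\le\exp(Cs^{-p})$ for small $s$, with $\alpha=p/(p+1)$. We set
\[
\Delta=\min\Sigma,\qquad \Lambda=\Sigma+\{0,1,2,\dots\},\qquad q(M)=\#\{\lambda\in\Lambda:\lambda<M\}.
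\]

It is convenient to work with the vectors
\[
\psi_n(Z_1,\dots,Z_n)=\Phi(Z_1)\cdots\Phi(Z_n)\Omega,\qquad Z_j=(\tau_j,x_j),
\]
which are holomorphic in $T_n^+=\{0<\Im\tau_1<\dots<\Im\tau_n\}$. Their scalar products are the functions $W_{m+n}$. We denote by $y$ the minimum of $1$ and of the differences $\Im(\tau_j-\tau_{j-1})$, with $\tau_0=0$ in the case of $T_n^+$. The constants $C,c,N$ may change from line to line. They may depend on $n$ and on a bounded set of times, but never on $y$, on the radii or on $M$.

\subsection{Two consequences of a) and b)}

The following facts are of a standard kind (compare \cite{BBMS,BEM,Borchers}). We derive them in the form we need.

\medskip\noindent
{\bf Pointwise bounds.} The Laplace transform argument \cite{SW} bounds $W_n$ and $\psi_n$ by a power of $1/y$ after smearing in the $x_j$. We want to remove the smearing.

Conjugating $H$ by boosts shows that every boost generator $J$ satisfies $\pm J\le H$. Since $[H,[H,J]]=J$, it is the sum of two operators, form bounded by $H$, which shift $H$ by $\pm1$. A product of $l$ such generators is therefore bounded relative to $(1+H)^l$.

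Let $w(k_1,\dots,k_n)$ be $W_n$ smeared with the functions $\varphi(x-x_i)e^{ik_i\cdot x}$, where $\varphi$ is a fixed bump function. At time zero, $a\,\partial/\partial x^i$ is the Killing field of a boost. Translate the times so that the $j$-th field sits at time zero, and integrate by parts $l$ times in its argument. This gives a factor $|k_j|^{-l}$ and commutators with at most $l$ boost generators. Those falling on the right act on the later variables as differential operators. Those falling on the left annihilate $\Omega$ if $j=1$, and are otherwise absorbed by part of the factor $e^{i(\tau_j-\tau_{j-1})H}$. Schwarz's inequality at this factor gives
\[
|w|\le C_l\,y^{-N_l}\prod_i(1+r_i)^{N_l}\cdot\langle k_j\rangle^{-l}\prod_{i>j}\langle k_i\rangle^{l}\prod_i\langle k_i\rangle^{N},
\]
where $\langle k\rangle=1+|k|$ and $N$ does not depend on $l$. Take the geometric mean of these bounds for $j=1,\dots,n$, with orders $l_1,l_2,\dots$ chosen successively large. The result is integrable in all the $k_i$. Thus $W_n$ and $\psi_n$ are continuous in the $x_j$, and for bounded times
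\begin{equation}\label{apriori}
|W_n|,\ \|\psi_n\|\ \le\ C\,y^{-N}\prod_j(1+r_j)^N .
\end{equation}

\noindent
{\bf Euclidean invariance.} For Euclidean points with distinct times, let $S_n(P_1,\dots,P_n)$ be $W_n$ evaluated in the order of increasing $\sigma$. Consider now distinct points some of which have equal times. Within each group of equal times the points remain spacelike separated under small real time shifts. By a), the functions $W_n$ for the various orderings inside the groups then have equal boundary values, the time differences between groups being holomorphic parameters. By the edge-of-the-wedge theorem they have a common continuation.

So $S_n$ extends to a symmetric distribution on all configurations of distinct points. The Ward identities of $\hat G$ continue analytically, and they say that this distribution is annihilated by the Lie algebra of $SO_0(1,d+1)$. Therefore
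\begin{equation}\label{eucl}
S_n(gP_1,\dots,gP_n)=S_n(P_1,\dots,P_n),\qquad g\in SO_0(1,d+1),
\end{equation}
whenever both configurations have distinct times.

\section{Two-point functions and the limit of a single point}

\subsection{The two-point function}

On the axis $x=x'=0$ the spectral theorem gives $S_2=\int e^{-E|\sigma-\sigma'|}d\mu(E)$, with a positive measure $\mu$ carried by $\Sigma$. By (\ref{eucl}), $S_2$ depends only on the hyperbolic distance. Hence, at Euclidean points and by continuation in $T_2$,
\begin{equation}\label{two}
W_2=\int\omega(\zeta)^E\,d\mu(E),\qquad \omega(\zeta)=\big(\zeta+\sqrt{\zeta^2-1}\big)^{-1}.
\end{equation}
From now until Section 7 we assume d), so that $\mu$ is a sum of masses $\mu_E$.

For large $\zeta$ we can write $W_2=\sum_{\lambda\in\Lambda}\gamma_\lambda(2\zeta)^{-\lambda}$. With $p=e^{-|\sigma-\sigma'|}$ we have the Gegenbauer expansion
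\[
(2\zeta)^{-\lambda}=(aa')^{-\lambda}\sum_{l\ge0}C_l^\lambda(\hat x\cdot\hat x')\,p^{\lambda+l}.
\]
The coefficient of $p^E$ in $S_2$ is the scalar product of the components of energy $E$, so it is a positive kernel in $x,x'$. The power $p^\Delta$ must occur, and thus $\gamma_\Delta=\mu_\Delta>0$.

Take the coefficient of $p^{\Delta+2}$, average it over the directions of $x$ and $x'$, and put $b=a^{-2}=1-\hat x^2$. Apart from the factor $(aa')^{-\Delta}$ we obtain
\[
\mu_\Delta\Delta\,[\kappa(1-b)(1-b')-1]+\gamma_{\Delta+2}\,bb',\qquad \kappa=2(\Delta+1)/d.
\]
Its matrix in the basis $1,b$ is positive semidefinite and has a nonzero off-diagonal entry. The first diagonal entry is therefore strictly positive, that is $\kappa>1$. We have recovered the strict unitarity bound
\begin{equation}\label{unit}
\lambda>(d-2)/2\qquad\text{for all }\lambda\in\Lambda .
\end{equation}

\subsection{One Euclidean point at infinity}

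What follows is the radial quantization argument of \cite{Paulos,PRER}, with the dependence on the other points made explicit. Let $P(u)$ be the Euclidean point with fixed $(\sigma,\e)$ and $r=1/u$. Let $g$ be an isometry which maps the end point $P(0)$ to a point with finite positive time.

The ambient coordinates of $P(u)$ are $u^{-1}$ times analytic functions of $u^2$, and the end points $gP(0)$ and $\theta gP(0)$ are distinct. For the pair $\theta gP(u),\,gP(u')$ we therefore have $\omega(\zeta)=uu'\,h(u^2,u'^2)$, with $h$ holomorphic and nonzero near the origin. Since $|h^E|\le e^{CE}$ on a fixed polydisc, Eq.~(\ref{two}) gives, for some $u_0>0$,
\[
\big\langle\psi_1(gP(u)),\psi_1(gP(u'))\big\rangle=\sum_{\lambda,\lambda'\in\Lambda}c_{\lambda\lambda'}u^\lambda u'^{\lambda'},\qquad \sum|c_{\lambda\lambda'}|\,u_0^{\lambda+\lambda'}\le C .
\]
It follows that $u^{-\Delta}\psi_1(gP(u))$ has a limit $v_\Delta$ as $u\to0$. Subtracting $u^\Delta v_\Delta$ removes from the kernel all terms with $\lambda=\Delta$ or $\lambda'=\Delta$. Continuing in this way we find vectors $v_\lambda$ such that, for all $M$ and $u\le u_0$,
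\begin{equation}\label{vec}
\Big\|\psi_1(gP(u))-\sum_{\lambda<M}u^\lambda v_\lambda\Big\|\le C\,(u/u_0)^M .
\end{equation}
The constants are locally uniform in $(\sigma,\e)$.

Consider next $n$ points with distinct times, of which $P_j$ lies at infinity and the others may or may not. Map $P_j$ to the pole $\sigma=+\infty$, perturb this isometry generically, and compose with a time translation. We obtain $g$ such that the $gP_i$ have finite distinct times, positive for $i=j$ and negative for $i\ne j$. The same $g$ serves for neighbouring configurations, and for these (\ref{eucl}) gives
\[
S_n(P_1,\dots,P_n)=\langle\xi,\psi_1(gP_j)\rangle .
\]
Here $\xi$ is $\psi_{n-1}$ at the points $\theta gP_i$, $i\neq j$, taken in time order. By (\ref{apriori}), $\|\xi\|\le C\prod_{i\ne j}(1+r_i)^N$. We now apply (\ref{vec}), and cover the compact set of values of the $\hat x_i$ and $\e_j$ by finitely many neighbourhoods. The outcome is the following.

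\medskip\noindent
{\bf One-point expansion.} \emph{Let $(\sigma_1,\dots,\sigma_n)$ range over a compact set of $n$-tuples of distinct times. There are $r_0,C,N$ and coefficients $s_\lambda$ independent of $r_j$ such that, for all $M$, all $r_j\ge r_0$ and all values of the other variables,}
\begin{equation}\label{one}
\Big|S_n-\sum_{\lambda<M}s_\lambda r_j^{-\lambda}\Big|\le C\,(r_0/r_j)^M\prod_{i\neq j}(1+r_i)^N .
\end{equation}

\section{Joint expansion of the $n$-point functions}

The last factor in (\ref{one}) grows where we need decay. We shall compensate for it by taking $M$ large, which is possible because $N$ does not depend on $M$.

\subsection{Finite differences in the radial variables}

Let $R_j$ be the operation $r_j\to2r_j$. As in Richardson extrapolation, put
\[
Q(R_j)=\prod_{\lambda\in\Lambda,\ \lambda<M}(R_j-2^{-\lambda}).
\]
This polynomial has degree $q=q(M)$, and the moduli of its coefficients add up to at most $2^q$. It annihilates the sum in (\ref{one}).

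Use the variables $z_k=\tau_k-\tau_{k-1}$, in which $T_n^+$ is a product of upper half-planes. Let ${\cal E}$ be the Euclidean set $z_k\in i[1,2]$. On ${\cal E}$ the number $\|Q(R_j)\psi_n\|^2$ is $S_{2n}$ with $Q$ applied to two of its radial variables. We use (\ref{one}) for one of them and estimate the other $Q$ term by term. This gives, for $r_j\ge r_0$,
\begin{equation}\label{smallE}
\|Q(R_j)\psi_n\|\le C^{q+1}(r_0/r_j)^{M/2}\prod_i(1+r_i)^N\qquad\text{on }{\cal E}.
\end{equation}
On bounded subsets of the tube, (\ref{apriori}) gives the bound $C^{q+1}y^{-N}\prod_i(1+r_i)^N$ for the same vector.

We interpolate between the two bounds. Let $F$ be holomorphic in $T_n^+$, with $\|F\|\le Cy^{-N}$ on bounded sets and $\|F\|\le\epsilon\le1$ on ${\cal E}$. Fix $B\ge2$. The two-constants theorem, applied in one variable after another, gives $\|F\|\le C\epsilon^c$ on the set
\[
|\Re z_k|\le B+1,\qquad \tfrac12\le\Im z_k\le B+1 .
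\]
For a point of the tube with all $|z_k|\le B$, consider $t\mapsto F(z_1+t,\dots,z_n+t)$ on the rectangle $|\Re t|<1$, $-y/2<\Im t<1$. Its upper side is mapped into the set just described, and has harmonic measure at least $cy$ at $t=0$. Hence $\|F(z)\|\le Cy^{-N}\epsilon^{cy}$. It will matter in Section 5 that this exponent is linear in $y$ for every $n$. We have proved that, on bounded subsets of $T_n^+$ and for $r_j\ge r_0$,
\begin{equation}\label{small}
\|Q(R_j)\psi_n\|\le C^{q+1}y^{-N}(r_0/r_j)^{cyM}\prod_i(1+r_i)^N ,
\end{equation}
with $0<c\le1$.

\subsection{The generating function}

We send all $n$ points to infinity. If only some are sent, the others are parameters in a compact set and nothing changes. Write $r_j=\rho_j2^{k_j}$, with $\rho_j\in[r_0,2r_0]$ and integers $k_j\ge0$, and put
\[
G(w)=\sum_k\psi_n(\rho_12^{k_1},\dots,\rho_n2^{k_n})\,w_1^{k_1}\cdots w_n^{k_n}.
\]
By (\ref{apriori}) the series converges for $|w_j|<2^{-N}$. Define
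\[
Q^*(w)=\prod_{\lambda<M}(1-2^{-\lambda}w),\qquad A(w)=G(w)\prod_jQ^*(w_j)=\sum_kA_kw^k .
\]
If $k_j\ge q$, multiplication by $Q^*(w_j)$ replaces the $k$-th coefficient by $Q(R_j)\psi_n$ evaluated at $k_j-q$. We use (\ref{small}) for the largest of the $k_j$ and estimate the other factors $Q^*$ term by term. With $|k|=\sum k_j$ this gives
\[
\|A_k\|\le C^{q+1}y^{-N}\,2^{N|k|-cyM(\max k_j-q)} .
\]
When $\max k_j<q$ the same inequality follows from (\ref{apriori}) alone.

Fix $L>\Delta$, $L\notin\Lambda$, and allow the constants to depend on $L$. Choose
\[
M=\frac{n(N+L+1)}{cy}.
\]
Since $\max k_j\ge|k|/n$ and $yM$ is now a constant, we get $\|A_k\|\le C^{q+1}y^{-N}2^{-(L+1)|k|}$. So $A$ is holomorphic for $|w_j|<2^{L+1}$, and it is bounded by $C^{q+1}y^{-N}$ for $|w_j|\le2^L$. The function $G=A/\prod Q^*(w_j)$ thus continues meromorphically, with at most simple poles at $w_j=2^\lambda$.

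There is $\delta_L>0$ such that each factor of $Q^*$ has modulus at least $\delta_L$ on the circle $|w|=2^L$. The same holds at each of the finitely many points $2^\lambda$, $\lambda<L$, for all factors but the one which vanishes there. Close levels at high energy therefore produce no small denominators.

We recover $\psi_n$ from $G$ by Cauchy's formula and enlarge each circle to radius $2^L$. Each variable contributes either a residue, proportional to $r_j^{-\lambda}$ with $\lambda<L$, or an integral which is $O(r_j^{-L})$. In every term the constant is at most $C^{q+1}y^{-N}$. As $q(M)\ge M-\Delta$, this is at most
\begin{equation}\label{K}
K(y)=\exp\big(C\,q(C/y)\big).
\end{equation}

Let $\psi_{\lambda_1\dots\lambda_n}$ be the coefficient of $\prod r_j^{-\lambda_j}$ given by the total residue. It is defined by $G$, so it does not depend on $M$ or $L$. It is holomorphic in the times and continuous in the other variables, by uniform convergence.

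It remains to see that it does not depend on the $\rho_j$. On ${\cal E}$ it lies in the closed span of the vectors $\psi_n$ with times in ${\cal E}$. Take the scalar product of $G$ with one of those vectors, and compute first the residue in $w_j$, with the other $w_i$ small. By (\ref{one}) for $S_{2n}$, the resulting coefficient of $r_j^{-\lambda_j}$ does not depend on $\rho_j$. The same then holds for $\psi_{\lambda_1\dots\lambda_n}$ on ${\cal E}$, and by analyticity in all of $T_n^+$. This completes the proof of our first result.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $\Phi$ satisfy a), b), d). There are functions $\psi_{\lambda_1\dots\lambda_n}(\tau_1,\e_1,\dots,\tau_n,\e_n)$, $\lambda_j\in\Lambda$, holomorphic in $T_n^+$, with the following property. For every $L>\Delta$ not in $\Lambda$, for bounded times in $T_n^+$ and all $r_j\ge r_0$,}
\begin{equation}\label{main}
\Big\|\psi_n-\sum_{\lambda_1,\dots,\lambda_n<L}\ \prod_jr_j^{-\lambda_j}\ \psi_{\lambda_1\dots\lambda_n}\Big\|\le K(y)\,(\min_jr_j)^{\Delta-L}\prod_jr_j^{-\Delta},
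\end{equation}
\emph{and the coefficients in the sum are bounded by $K(y)$. The same holds when only some points go to infinity and the others stay in a compact set. In particular $(r_1\cdots r_n)^\Delta W_n$ converges locally uniformly in $T_n$ as $\min r_j\to\infty$, for every $n$.}

\medskip
The limit is not trivial, since (\ref{two}) gives
\begin{equation}\label{W2}
W_2^\infty=\mu_\Delta\,[2\cos(\tau-\tau')-2\,\e\cdot\e']^{-\Delta},\qquad\mu_\Delta>0 .
\end{equation}
Coefficients of an expansion such as (\ref{main}) are unique: put $r_j=r^{t_j}$ with generic $t_j\in[1,2]$, so that the total exponents are distinct. We shall use this freely.

\section{Correspondence with conformal fields on the boundary}

\subsection{Boundary values at real times}

Assume now d$'$). Since $q(M)\le(M+1){\cal N}(M)$, Eq.~(\ref{K}) gives
\begin{equation}\label{loglog}
K(y)\le\exp\exp(Cy^{-\alpha}).
\end{equation}
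For $\alpha<1$ the function $\log\log K$ is integrable at zero, which is Levinson's classical condition for localizable boundary values.

Fix $\beta$ with $1<\beta<1/\alpha$. On ${\cal C}$, on $\AdS$ or on their products, let $\T$ be the space of compactly supported functions whose derivatives of order $k$ are bounded by
\[
C_f^{k+1}\,k!\,\big(\log(k+2)\big)^{\beta k}.
\]
This Denjoy--Carleman class is not quasi-analytic, because $\beta>1$. It contains partitions of unity and is dense in $C_0^\infty$. It is stable under products, derivatives and real-analytic changes of variables \cite[Sections 1.3, 1.4, 8.4]{Hor}.

Let $F$ be holomorphic in $T_n^+$, continuous in its other variables, and bounded by $D\,K(y)$ on bounded sets. We construct its boundary value by the usual method of almost analytic extension. Put $v=(1,2,\dots,n)$ and $\partial=v\cdot\partial_t$. For $f\in\T$ and $0\le\epsilon\le1$ define
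\[
I_m(\eta)=\int F\big(t+i(\epsilon+\eta)v\big)\sum_{k\le m}\frac{(i\eta\partial)^kf}{k!},
\]
the integral being over all the real variables. An integration by parts gives
\[
I_m'(\eta)=-i\int F\big(t+i(\epsilon+\eta)v\big)\,\frac{(i\eta)^m\partial^{m+1}f}{m!}.
\]
Take $\eta_l=2^{-l}$, and let $m_l$ be the integer part of $\exp(c\,\eta_l^{-1/\beta})$. If $c$ is small in terms of $C_f$ and $l$ is large, then $|(\eta\partial)^kf|/k!\le C2^{-k}$ for $\eta\le\eta_l$ and $k\le m_{l+1}+1$. Therefore
\[
\|I_{m_{l+1}}(\eta_{l+1})-I_{m_l}(\eta_l)\|\le C\,D\,m_l\,2^{-m_l}\,K(\eta_{l+1}).
\]
By (\ref{loglog}) and $\alpha<1/\beta$, these bounds are summable, uniformly in $\epsilon$. For $\epsilon>0$ the sequence $I_{m_l}(\eta_l)$ tends to $\int F(t+i\epsilon v)f$, and each of its terms is continuous at $\epsilon=0$. Hence
\[
\lim_{\epsilon\to0}\int F(t+i\epsilon v)\,f
\]
exists. Its norm is at most $D$ times a constant depending on $C_f$ and on the support of $f$.

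We apply this to the coefficients and to the remainder in (\ref{main}). Let $\Phi_r(f)$ be the field on the cylinder of radius $r$, which exists by (\ref{apriori}). Then the expansion (\ref{main}) holds in norm for the vectors
\[
\Phi_{r_1}(f_1)\cdots\Phi_{r_n}(f_n)\Omega,\qquad f_j\in\T,
\]
with $K(y)$ replaced by a constant. Some of the factors may be replaced by bulk fields $\Phi(F)$, $F\in\T$, which are kept fixed.

\subsection{The boundary fields}

Introduce a letter $B_\lambda(f)$ for the operation of taking the coefficient of $r^{-\lambda}$ in $\Phi_r(f)$. Every word $A$ in the letters $B_\lambda(f)$ and $\Phi(F)$ now defines a vector $\Psi(A)\in{\cal H}$. Their linear span $\hat{\cal D}$ is dense, as it contains the words in the $\Phi(F)$. Comparing coefficients in the corresponding identity at finite radii, we find
\[
\langle\Psi(A),\Psi(A')\rangle=\langle\Omega,\Psi(A^*A')\rangle ,
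\]
where $A^*$ is the reversed word with conjugated test functions. If a linear combination of vectors $\Psi(A)$ vanishes, this identity shows that the combination obtained by adding a letter on the left is orthogonal to $\hat{\cal D}$. The letters are therefore well-defined hermitian fields on $\hat{\cal D}$.

\medskip\noindent
\emph{Local commutativity.} Two compact sets which are spacelike separated, at least one of them on ${\cal C}$, remain so when ${\cal C}$ is replaced by cylinders of large radius. Postulate a) at those radii gives the commutativity of the coefficients.

\medskip\noindent
\emph{Covariance.} Time translations and rotations preserve $r$. The remaining Killing fields are
\[
V=\sqrt{1+u^2}\,\sin\tau\,(\e^i\,r\partial_r+\nabla^i)+\frac{\e^i\cos\tau}{\sqrt{1+u^2}}\,\partial_\tau
\]
and their time translates, where $\nabla$ is the gradient on the sphere. They act on formal series in $u$, with
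\[
V(u^\lambda B)=u^\lambda V^{(\lambda)}B+O(u^{\lambda+2}),\qquad V^{(\lambda)}=\sin\tau\,(\nabla^i-\lambda\e^i)+\e^i\cos\tau\,\partial_\tau .
\]
The operator $V^{(\lambda)}$ is the action of $V$ on functions homogeneous of degree $-\lambda$ on the cone.

Let $J_V$ be the self-adjoint generator associated with a Killing field $V$. Smear the Ward identity $iJ_V\psi_n=\sum_jV_j\psi_n$ with radial test functions $\chi(r_j/\bar r_j)/r_j$, so that all derivatives fall on test functions, and expand as $\bar r_j\to\infty$. Since $J_V$ is closed, the coefficients lie in its domain. It preserves $\hat{\cal D}$, and the formal series ${\bf B}=\sum_\lambda u^\lambda B_\lambda$ obeys
\begin{equation}\label{ward}
i[J_V,{\bf B}]=V{\bf B}.
\end{equation}

To separate primaries from descendants we use formal solutions of the Klein--Gordon equation, as in \cite{GZ}. With $\vartheta=r\partial_r$,
\[
\square=-\vartheta(\vartheta+d)-u^2\,[\vartheta(\vartheta+d-2)+\nabla^2]+\frac{u^2}{1+u^2}\,\partial_\tau^2 .
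\]
On $u^{\lambda+2j}$, the leading part of $\square+\lambda(\lambda-d)$ is the factor $-2j(2\lambda+2j-d)$. By (\ref{unit}) it does not vanish for $j\ge1$. So there is a unique formal solution
\[
{\cal K}_\lambda\cO=u^\lambda\cO+\sum_{j\ge1}u^{\lambda+2j}D_{\lambda,j}\cO
\]
with a given leading coefficient $\cO$, and the $D_{\lambda,j}$ are differential operators on ${\cal C}$. Since $V$ commutes with $\square$, uniqueness gives $V{\cal K}_\lambda={\cal K}_\lambda V^{(\lambda)}$.

By (\ref{ward}), the leading coefficient $\cO_\Delta=B_\Delta$ satisfies $i[J_V,\cO_\Delta]=V^{(\Delta)}\cO_\Delta$. Then ${\bf B}-{\cal K}_\Delta\cO_\Delta$ again obeys (\ref{ward}), and it starts at the next element of $\Lambda$. Going through $\Lambda$ in increasing order we obtain
\[
{\bf B}=\sum_{\lambda\in\Lambda}{\cal K}_\lambda\cO_\lambda,\qquad i[J_V,\cO_\lambda]=V^{(\lambda)}\cO_\lambda .
\]
Each $\cO_\lambda$ is a finite combination of derivatives of the $B_{\lambda'}$, and conversely. The $\cO_\lambda$ therefore inherit local commutativity.

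Finally, $\hat G$ acts differentiably on $\T$. Transform the test functions of a word in the $\cO_\lambda$ and $\Phi$ by a one-parameter subgroup, and apply the inverse unitary to the resulting vector. By the commutation relations just obtained, the result has zero derivative. As $\hat G$ is connected, this gives covariance under all of $\hat G$. The results of this section can be collected as follows.

\medskip\noindent
{\bf Theorem 2.} \emph{Let $\Phi$ satisfy a), b), d$'$). There are hermitian fields $\cO_\lambda(f)$, $\lambda\in\Lambda$, $f\in\T$, on a dense domain of ${\cal H}$ which contains $\Omega$ and is invariant under these fields, under the $\Phi(F)$, $F\in\T$, and under $U(\hat G)$. They commute with each other and with $\Phi$ at spacelike separation. Each $\cO_\lambda$ is a scalar primary field of dimension $\lambda$ (possibly zero) for the positive energy representation $U$. The expansion
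\[
\Phi_r\sim\sum_{\lambda\in\Lambda}{\cal K}_\lambda\cO_\lambda\qquad(r\to\infty)
\]
holds in norm in all products of fields applied to $\Omega$, jointly in the radii. In particular $\cO_\Delta\ne0$ and, with $\delta$ the first gap of $\Lambda$,}
\[
\Big\|(r_1\cdots r_n)^\Delta\,\Phi_{r_1}(f_1)\cdots\Phi_{r_n}(f_n)\Omega-\cO_\Delta(f_1)\cdots\cO_\Delta(f_n)\Omega\Big\|=O\big((\min r_j)^{-\delta}\big).
\]

Thus c) holds for test functions in $\T$. The field $r^{-\Delta}\cO_\Delta(\tau,\e)$ on the covering of the cone is the L\"uscher--Mack field of \cite{BBMS}, with two-point function given by (\ref{W2}). Its Minkowskian version is obtained by restriction, as described there.

\section{Recovering the AdS field}

The field $\cO_\Delta$ alone does not determine $\Phi$: adding to $\Phi$ an independent Klein--Gordon field of higher dimension leaves it unchanged. We show that the whole family does.

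First, \emph{a vector orthogonal to all $B_\lambda(f)\Omega$ is orthogonal to all $\Phi(F)\Omega$.} Indeed, the closed span of the $B_\lambda(f)\Omega$ is invariant under $e^{itH}$, hence under $e^{-\sigma H}$. It therefore contains the coefficients $\psi_\lambda(i\sigma,\e)$. By (\ref{vec}) with $g=1$, it contains $\psi_1(P)$ for Euclidean $P$ with large $r$. The function $\psi_1(P)$ is real-analytic for $\sigma>0$, because its kernel (\ref{two}) is. So the span contains all values of $\psi_1$, and their boundary values.

Now let $\Phi$ and $\Phi'$ satisfy a), b), d$'$), and use the same space $\T$ for both. Suppose that the fields $\cO_\lambda$ and $\cO'_\lambda$ have the same correlation functions, a missing $\lambda$ being counted as a zero field. The same is then true of the $B_\lambda$. Form the direct sums of the fields in ${\cal H}\oplus{\cal H}'$, and put $\Omega_\pm=\Omega\oplus(\pm\Omega')$. The previous paragraph applies to the direct sum with vacuum $\Omega_+/\sqrt2$. We claim that
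\begin{equation}\label{diff}
\langle\Omega_-,A\,\Omega_+\rangle=0
\end{equation}
for every word $A$. We argue by induction on the number of bulk letters, the case of none being the hypothesis.

If $A=A'\Phi(F)$, the induction hypothesis says that $A'^*\Omega_-$ is orthogonal to all $B_\lambda(f)\Omega_+$. It is then orthogonal to $\Phi(F)\Omega_+$, which is (\ref{diff}).

In general $A=A'\Phi(F)B_{\lambda_1}(f_1)\cdots B_{\lambda_k}(f_k)$. A point of ${\cal C}$ is spacelike to every bulk point with the same time. By partitions of unity we may take the time supports of $F$ and of the $f_i$ as short as we wish. Translate each $f_i$ in time by $t_i$. For $(t_1,\dots,t_k)$ in a nonempty open set, all these letters commute with $\Phi(F)$, and (\ref{diff}) follows from the previous case.

We conclude as in the Reeh--Schlieder theorem \cite{SW}. As a function of one difference $t=t_i-t_{i-1}$, with $t_0=0$, the left side of (\ref{diff}) has the form $\langle\xi,e^{itH}\xi'\rangle$. Since $H\ge0$, it vanishes identically if it vanishes on an interval. Applying this to each difference in turn gives (\ref{diff}) at $t_1=\dots=t_k=0$. For words in $\Phi$ alone, (\ref{diff}) says that ${\cal W}_n={\cal W}_n'$, since $\T$ is dense. We have proved:

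\medskip\noindent
{\bf Theorem 3.} \emph{Among fields satisfying a), b), d$'$), the correlation functions of the boundary primaries $\cO_\lambda$ determine all the Wightman functions of $\Phi$. The correspondence $\Phi\to(\cO_\lambda)_{\lambda\in\Lambda}$ is one-to-one up to unitary equivalence.}

\section{A field on $AdS_2$ without boundary limit}

One might expect a gap above $\Delta$ to be enough for the existence of the leading limit. We now show that it is not. The example rests on the fact that high Wick powers have very large moments, although they can be the leading terms of well bounded functions of the field.

Take $d=1$. For each integer $k\ge2$ let $\phi_k$ be an independent Klein--Gordon field of dimension $\varepsilon=1/k$. Its two-point function is a positive multiple of the Legendre function $Q_{\varepsilon-1}(\zeta)$ \cite{BBMS}. We normalize it so that its mode expansion reads
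\[
G_k=\sum_{l\ge0}e^{-i(\varepsilon+l)(\tau-\tau')}h_l(x)h_l(x'),\qquad h_l(x)=\Big(\frac{l!}{(2\varepsilon)_l}\Big)^{1/2}a^{-\varepsilon}\,C_l^\varepsilon(\hat x).
\]
We have $0<h_0\le1$. For $l\ge1$ and $0<\varepsilon<1$, one has \cite[Theorem 7.33.2]{Szego}
\[
(1-\hat x^2)^{\varepsilon/2}\,|C_l^\varepsilon(\hat x)|\le2^{1-\varepsilon}l^{\varepsilon-1}/\Gamma(\varepsilon).
\]
Together with $(2\varepsilon)_l/l!\ge l^{2\varepsilon-1}/(2\Gamma(2\varepsilon))$, this gives $h_l^2\le C\varepsilon/l$. The modes $l\ge1$ thus contribute at most $Ck^{-1}\log(2/y)$ to $|G_k|$, with $C$ an absolute constant.

The correlation function of $n$ Wick exponentials $:\!e^{i\nu_j\phi_k}\!:$ is
\[
\exp\Big(-\sum_{i<j}\nu_i\nu_jG_k(Z_i,Z_j)\Big).
\]
Let the $\nu_j$ be real, with $\nu_j^2\le k$. The matrix $e^{-\varepsilon|\Im(\tau_i-\tau_j)|}\cos(\varepsilon\,\Re(\tau_i-\tau_j))$ is positive semidefinite, being an entrywise product of two such matrices. The mode $l=0$ therefore contributes at most $\frac12\sum\nu_j^2$ to the real part of the exponent. So the correlation function is bounded in all of $T_n$ by
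\begin{equation}\label{expbound}
e^{nk/2}\,(2/y)^{Cn^2}.
\end{equation}

Let $p_k(s)$ be the Taylor polynomial of degree $2k-1$ of $(\arcsin s)^k$. Its coefficients are nonnegative and add up to at most $(\pi/2)^k$. With $t=1/(2\sqrt k)$ put
\[
F_k(\xi)=t^{-k}p_k(\sin t\xi)=\xi^k+O(\xi^{2k}).
\]
This is a real trigonometric polynomial with frequencies $|\nu|\le\sqrt k$, and the moduli of its coefficients add up to at most $(\pi\sqrt k)^k$. Define
\[
\Phi_k=c_k:\!F_k(\phi_k)\!:\,,\qquad c_k=k^{-2}(\pi^2ek)^{-k/2},\qquad \Phi=\sum_{k\ge2}\Phi_k .
\]
By (\ref{expbound}) the $n$-point function of $\Phi_k$ is bounded by $k^{-2n}(2/y)^{Cn^2}$. The sums defining the $n$-point functions of $\Phi$ then converge, with the bound $(2/y)^{Cn^2}$ uniformly in the radii and the real times. Their boundary values are tempered, and they inherit invariance, positivity, a) and b). The Fock vacuum is the only state of zero energy.

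\medskip\noindent
\emph{The two-point function.} Only the Wick powers $k$ and $j\ge2k$ occur in $\Phi_k$. Hence $1\in\Sigma\subset\{1\}\cup[2,\infty)$, and $\mu$ has a nonzero mass at $1$. In $T_2$ we have
\[
|\omega(\zeta)|^{-1}\ge1+{\rm dist}(\zeta,[-1,1])\ge1+aa'(\cosh y-1).
\]
By (\ref{two}), $rr'W_2$ is then bounded by a power of $1/y$, uniformly in the radii, and it tends to (\ref{W2}) with $\Delta=1$. So c) holds for $n=2$, with a nonzero limit.

\medskip\noindent
\emph{The higher functions.} Choose a real $f\in\T$ on the component $\e=1$ of ${\cal C}$, with $|\int fe^{i\tau}d\tau|=1$. Smear $r\Phi_k$ and $r(\Phi-\Phi_k)$ with $f$ at radius $r$. These two symmetric operators act in different tensor factors. Their vacuum moments are thus those of two independent real random variables, the second of which has mean zero. By Jensen's inequality,
\[
\langle\Omega,(r\Phi_r(f))^{2m}\Omega\rangle\ \ge\ \|(r\Phi_{k,r}(f))^m\Omega\|^2 .
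\]

The field $\Phi_k$ has its levels among the multiples of $1/k$, so Theorem 2 applies to it. Its leading boundary field can be identified in the tubes, where the Wick expansion converges absolutely. A vertex of degree $j$ carries a factor $r^{-j/k}$, so only vertices of degree $k$ survive. The boundary field is therefore $c_k:\!\chi^k\!:$, where $\chi$ is the generalized free field with two-point function $[2\cos(\tau-\tau')-2\,\e\cdot\e']^{-1/k}$.

The lowest mode of $\chi$ has frequency $1/k$ and coefficient $1$. The component of $(:\!\chi^k\!:(f))^m\Omega$ with $mk$ quanta in that mode has squared norm $(mk)!$. Consequently, for every $k$,
\[
\liminf_{r\to\infty}\,\langle\Omega,(r\Phi_r(f))^{2m}\Omega\rangle\ \ge\ c_k^{2m}(mk)!\ \ge\ k^{-4m}\Big(\frac m{\pi^2e^2}\Big)^{mk}.
\]
Since $\pi^2e^2<73$, the right side is unbounded in $k$ for $m=73$. We conclude:

\medskip\noindent
{\bf Theorem 4.} \emph{There is a field on $\widehat{AdS}_2$ satisfying a) and b), with a unique vacuum and $\Sigma\subset\{1\}\cup[2,\infty)$, whose two-point function satisfies c) with $\Delta=1$ and a nonzero limit, but whose scaled $146$-point function diverges on a test function in $\T$.}

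\medskip
We have made no attempt to lower the number $146$. The construction uses fields of arbitrarily small dimension with logarithmic singularities, and it does not tell us whether d) can be weakened when $d\ge2$. We also leave open whether the bound (\ref{K}) can always be improved to a power of $1/y$, which would make the $\cO_\lambda$ Schwartz distributions. The analogous bound for Euclidean CFT's was established for four-point functions in \cite{KQR}.

\end{document}
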